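\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ques}[thm]{Question}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Sy}{\mathfrak{S}}
\newcommand{\red}{\mathrm{red}}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\Spec}{Spec}

\title{Well-rounded lattices from general curves over finite fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
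\subjclass[2020]{11H31, 11G20, 14H51}

\begin{document}

\begin{abstract}
The principal divisors supported on the rational points of a curve over $\FF_q$ form a Euclidean lattice. Whether its minimal vectors span has been decided for special curves, such as elliptic, hyperelliptic and Hermitian ones. We decide it for a general curve of any genus $g\geq 3$, when $q$ and the characteristic are large: the lattice is well-rounded if and only if the gonality of the curve over $\FF_q$ exceeds $g/2+1$. In particular, the proportion of curves with a well-rounded lattice tends to $1$ if $g$ is odd. If $g=2k$, it tends to the proportion of derangements of $N$ letters, where $N$ is the $k$-th Catalan number. We also show that almost all smooth plane curves of a given degree have well-rounded lattices.
\end{abstract}

\maketitle

\section{Introduction}

Curves over finite fields are a classical source of good codes, and they are also a source of dense sphere packings. In the construction of Quebbemann \cite{Q} and of Rosenbloom and Tsfasman \cite{RT}, one takes the functions on a curve $C$ whose zeros and poles are all rational, and records their orders at the rational points. The resulting vectors form the \emph{function field lattice} $\Lambda(C)$. Its short vectors come from functions of small degree, so its geometry reflects the special linear series of the curve.

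A lattice is \emph{well-rounded} if its vectors of minimal length span the same real space as the lattice. Every lattice that is locally optimal for sphere packing has this property. Fukshansky and Maharaj \cite{FM} proved that $\Lambda(C)$ is well-rounded, and even generated by its minimal vectors, for an elliptic curve with at least five rational points (see also \cite{Sha}). B\"ottcher, Fukshansky, Garcia and Maharaj \cite{BFGM} proved the same for Hermitian curves. On the other hand, Ate\c{s} and Stichtenoth \cite{AS} showed that hyperelliptic curves give lattices that are not well-rounded. All these results use an explicit description of the functions of small degree, and they leave open the following question.

\begin{ques}\label{question}
Is the lattice of a typical curve of genus $g$ over a large finite field well-rounded?
\end{ques}

As far as we know, the answer was not known for any $g\geq3$. In this paper we give it for every such $g$, outside finitely many characteristics (Theorem \ref{main}). For odd $g$ the answer is yes. For even $g$ it depends on the action of Frobenius on the finitely many pencils of degree $g/2+1$: the lattice is well-rounded precisely when none of them is rational. This happens with limiting probability $1/2$ for $g=4$ and $11/30$ for $g=6$, and these numbers tend to $1/e$.

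The proof has two steps. First we show that, for a suitable family of pencils, the fibers made of rational points give relations of full rank on all but a bounded number of points. Here we combine a monodromy computation with the Lang--Weil estimates and a fourth moment bound. This way of obtaining quasirandomness \cite{CGW} from irreducibility is familiar from Tao's algebraic regularity lemma \cite{Tao}. The remaining points cannot be neglected, since a single point that appears in no minimal vector destroys well-roundedness. So, in the second step, we prove that on a general curve the fibers through \emph{every} point have full symmetric monodromy. For this we attach to each point a quadratic differential that controls all the degenerate fibers through it.

The sections are arranged as follows. Section 2 introduces the lattices and the families of pencils. In Section 3 we prove a spanning criterion for such families. We apply it to plane curves in Section 4, and to general curves in Section 5 (first for even genus and then for odd genus). Section 6 contains the main theorem, and the proof of one lemma is deferred to the Appendix.

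\section{Function field lattices}

\subsection{Preliminaries}
The letter $C$ always denotes a smooth, projective, geometrically connected curve. Irreducible means nonempty and geometrically irreducible. We refer to \cite{ACGH} for linear series on curves.

\begin{df}[Lattice $\Lambda(C)$, gonality, split fibers]
Let $C$ be defined over $\FF_q$ and have a rational point. We write $\Lambda(C)\subset\ZZ^{C(\FF_q)}$ for the group of principal divisors supported on $C(\FF_q)$, with the standard Euclidean norm. The \emph{gonality} $\gon(C)$ is the least degree of a nonconstant map $\pi:C\to\PP^1$ defined over $\FF_q$. A fiber of $\pi$ is \emph{split} if it consists of $\deg\pi$ distinct rational points.
\end{df}

As the group of divisor classes of degree zero is finite, $\Lambda(C)$ spans the hyperplane of vectors with coordinate sum zero.

\begin{lem}\label{minimal}
Every nonzero $v\in\Lambda(C)$ satisfies $\|v\|^2\geq2\gon(C)$. Equality holds if and only if $v$ is the difference of two split fibers of a map of degree $\gon(C)$.
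\end{lem}

\begin{proof}
If $v=\dv f$, then $\|v\|^2\geq\sum_P|v_P|=2\deg f\geq2\gon(C)$. Equality means that $\deg f=\gon(C)$ and that the fibers over $0$ and $\infty$ are split. Any two rational points of $\PP^1$ can be moved to $0$ and $\infty$.
\end{proof}

\begin{exm}
On an elliptic curve, the lemma gives the vectors $P+Q-P'-Q'$, where the four points are distinct and $P+Q=P'+Q'$ in the group law. They come from a one-parameter family of pencils. A hyperelliptic curve has a single pencil of degree two, so its vectors of squared length $4$ span fewer than $|C(\FF_q)|/2$ dimensions.
\end{exm}

We will use two standard facts about a morphism $X\to T$ of schemes of finite type over $\ZZ$. First, the set of points of $T$ whose fiber is irreducible, or has a given dimension, is constructible \cite[\S9]{EGA}. Second, if $t\in T(\FF_q)$ and $X_t$ has dimension $r$, then $|X_t(\FF_q)|=O(q^r)$. If moreover $X_t$ is irreducible, then
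\begin{equation}\label{LW}
|X_t(\FF_q)|=q^r+O(q^{r-1/2}).
\end{equation}
The constants depend only on $X\to T$ \cite{LW}.

\subsection{Families of pencils}
A map $C\to\PP^1$ of degree $\gamma$ is \emph{simply branched} if every fiber has at least $\gamma-1$ distinct points.

\begin{df}[Varieties $Z$, $Z_w$, $Z_P$]
A \emph{family of pencils} of degree $\gamma\geq3$ on $C$ is an irreducible variety $W$ with a morphism $W\times C\to\PP^1$ whose restrictions $\pi_w:C\to\PP^1$ have degree $\gamma$. We put
\[
Z=\{(w,P_1,\dots,P_\gamma)\mid P_1,\dots,P_\gamma\text{ are distinct and form a fiber of }\pi_w\}.
\]
We denote by $Z_w$ its fiber over $w\in W$, and by $Z_P$ the locus $P_1=P$.
\end{df}

The variety $Z$ is an \'etale $\Sy_\gamma$-cover of an open subset of $W\times\PP^1$. Likewise, $Z_P$ is an \'etale $\Sy_{\gamma-1}$-cover of an open subset of $W$.

\begin{df}[Mobile and uniform families]
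A family of pencils over $\CC$ is \emph{mobile} if:
\begin{enumerate}
\item $\pi_w$ is simply branched for general $w$,
\item for each $P\in C$, the fiber of $\pi_w$ through $P$ is reduced for general $w$,
\item the class of the line bundle $\pi_w^*\mathcal O(1)$ is not constant.
\end{enumerate}
It is \emph{uniform} if, in addition, $Z_P$ is irreducible for every $P\in C$.
\end{df}

\begin{rem}\label{nonconstant}
If $Z_P$ is irreducible, then none of $P_2,\dots,P_\gamma$ is constant on it. Otherwise, by symmetry, they would all be equal to the same constant. This is impossible, as they are distinct and $\gamma\geq3$.
\end{rem}

\section{Spanning for families of pencils}

\subsection{Irreducibility}
In this subsection we fix a mobile family over $\CC$.

\begin{lem}\label{wreath}
Let $C'\to C$ be a connected finite Galois cover, possibly ramified. For general $w$, the fiber product $Z_w\times_{C\times C}(C'\times C')$, formed with the map $(P_1,P_2)$, is irreducible.
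\end{lem}

\begin{proof}
Let $H$ be the Galois group and $\Sigma\subset C$ the branch locus. By mobility, for general $w$ the map $\pi=\pi_w$ is simply branched, no ramified fiber meets $\Sigma$, and no fiber is contained in $\Sigma$. Let $V\subset\PP^1$ be the complement of $\pi(\Sigma)$ and of the branch values of $\pi$. A fiber of $C'$ over $V$ consists of $\gamma$ free $H$-orbits. After choosing a base point in each orbit, the monodromy group $\mathcal G$ becomes a subgroup of $H^\gamma\rtimes\Sy_\gamma$.

A loop around a branch value of $\pi$ acts as an involution that exchanges two orbits and fixes the others pointwise. The underlying transpositions form a connected graph on the set of orbits. We choose the base points compatibly along a spanning tree, so that $\Sy_\gamma\subset\mathcal G$. Then $\mathcal G=D\rtimes\Sy_\gamma$ with $D\subset H^\gamma$. As $C'$ is connected, $D$ surjects onto the first factor.

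Let $D_2\subset H^2$ be the projection of $D$ to the first two factors, and consider the normal subgroup $H_0=\{h\mid(h,1)\in D_2\}$ of $H$. If $d\in D$ and $d'$ is obtained from it by exchanging the first and third entries, then $d\,d'^{-1}$ begins with $(d_1d_3^{-1},1)$. By symmetry, all the entries of $d$ agree modulo $H_0$. Hence the image of $\mathcal G$ in $(H/H_0)^\gamma\rtimes\Sy_\gamma$ is $(H/H_0)\times\Sy_\gamma$, with $H/H_0$ embedded diagonally. This gives a surjection $\pi_1(V)\to H/H_0$.

Each loop around a puncture of $V$ fixes some orbit pointwise. For a branch value of $\pi$ this holds because $\gamma\geq3$, and for a point of $\pi(\Sigma)$ because its fiber is not contained in $\Sigma$. So all these loops have trivial image in $H/H_0$. They generate $\pi_1(V)$, and therefore $H_0=H$ and $D_2=H^2$.

It follows that $\mathcal G$ is transitive on the data of an ordering of the orbits together with a point in each of the first two. This is the fiber of our fiber product over a point of $V$. As every component dominates $\PP^1$, the lemma follows.
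\end{proof}

\begin{prop}\label{irreducible}
The varieties $Z_w$ and $Z_P$ are irreducible for general $w$ and general $P$, and $(P_1,P_2):Z\to C\times C$ is dominant. Moreover, each of the following has exactly one component dominating $C$:
\begin{enumerate}
\item $Z_w\times_CZ_{w'}$, formed with $P_1$, for general $(w,w')$;
\item $Z_P\times_CZ_{P'}$, formed with $P_2$, for general $(P,P')$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix a Galois cover $C'\to C$. By Lemma \ref{wreath}, $Z_w\times_CC'$ is irreducible for general $w$. Applying the lemma to larger Galois covers, we see that $X=Z\times_{C,P_2}C'$ remains irreducible after any connected finite base change of $P_1:X\to C$. Hence $\CC(C)$ is algebraically closed in $\CC(X)$, and the fiber $Z_P\times_CC'$ is irreducible for general $P$. Taking $C'=C$ and using Remark \ref{nonconstant}, we get the first sentence.

Now fix a general $P'$. Let $K$ be the algebraic closure of $\CC(C)$ in $\CC(Z_{P'})$, and let $C'$ correspond to its Galois closure. For general $P$, the above shows that $\CC(Z_P)\otimes_{\CC(C)}K$ is a field. The extension $\CC(Z_{P'})/K$ is regular, so $\CC(Z_P)\otimes_{\CC(C)}\CC(Z_{P'})$ is a domain. By constructibility this holds on a dense open set of pairs $(P,P')$, which proves (2). The proof of (1) is the same.
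\end{proof}

\subsection{Counting}
Let $B$ be an integral scheme of finite type over $\ZZ$ whose function field has characteristic zero. Suppose that we are given a family of curves $C_b$ over $B$, together with a $B$-scheme of finite type with fibers $W_b$ that parametrizes maps $C_b\to\PP^1$ of degree $\gamma$. We regard the generic fiber as a complex one, by embedding the function field of $B$ in $\CC$.

\begin{prop}\label{spanning}
Assume that the generic fiber is a uniform family of pencils. Then there are a dense open set $U\subset B$ and an integer $q_0$ with the following property. For $q\geq q_0$ and $b\in U(\FF_q)$, the differences of two split fibers of $\pi_w$, with $w$ ranging over $W_b(\FF_q)$, span the hyperplane of $\RR^{C_b(\FF_q)}$ of vectors with sum zero.
\end{prop}

\begin{proof}
Put $m=\dim W$. On the generic fiber, choose a dense open set $W^\circ\subset W$ and a dense $\Sy_\gamma$-stable open set $Z^\circ\subset Z$ lying over it, such that $Z^\circ\to C\times C$ is flat and $Z^\circ_w$ is irreducible for all $w\in W^\circ$. We may take them defined over the function field of $B$. By flatness and Proposition \ref{irreducible}, the varieties
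\[
Z^\circ_P,\qquad Z^\circ_P\times_CZ^\circ_{P'},\qquad Z^\circ_w\times_CZ^\circ_{w'}
\]
are irreducible of dimensions $m$, $2m-1$ and $1$, outside proper closed subsets of $C$, $C\times C$ and $W\times W$ respectively. These properties, and the irreducibility of all the $Z_P$, persist over a dense open set $U$. We fix $b\in U(\FF_q)$ and drop it from the notation. Let $S\subset C(\FF_q)$ be the complement of the first of the three closed subsets. It omits $O(1)$ points.

\medskip
\noindent\textsc{1st step.} For $P,Q\in C(\FF_q)$ and $w\in W^\circ(\FF_q)$, define
\begin{align*}
\nu(P,Q)&=q^{1-m}\,\bigl|\{z\in Z^\circ(\FF_q)\mid P_1=P,\ P_2=Q\}\bigr|,\\
\mu(w,P)&=\bigl|\{z\in Z^\circ_w(\FF_q)\mid P_1=P\}\bigr|.
\end{align*}
Both matrices have entries $O(1)$. Write $J$ for a matrix of ones of the appropriate size. By \eqref{LW}, the entries of $(\nu-J)(\nu-J)^t$ are $O(q^{1/2})$, apart from $O(q)$ entries that are $O(q)$. The sum of their squares is $O(q^3)$, and it bounds the fourth power of the operator norm of $\nu-J$. Similarly, the entries of $(\mu-J)(\mu-J)^t$ are $O(q^{1/2})$, apart from $O(q^{2m-1})$ entries that are $O(q)$. Therefore
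\begin{equation}\label{norms}
\|\nu-J\|=O(q^{3/4}),\qquad\|\mu-J\|=O(q^{m/2+1/4}).
\end{equation}

Let $\mathcal Z\subset Z^\circ(\FF_q)$ consist of the points with all $P_i\in S$. It is obtained by deleting $O(q^m)$ points. This changes $\nu$ and $\mu$ by matrices of norm $O(q^{1/2})$ and $O(q^{m/2})$. So \eqref{norms} still holds if both matrices are defined with $\mathcal Z$, as we assume from now on. Each $P\in S$ occurs as $P_1$ for $q^m+O(q^{m-1/2})$ points of $\mathcal Z$, because the fibers of $Z^\circ\to C\times C$ have $O(q^{m-1})$ points. Each $w\in W^\circ(\FF_q)$ occurs for $q+O(q^{1/2})$ points of $\mathcal Z$.

\medskip
\noindent\textsc{2nd step.} Let $\varphi:C(\FF_q)\to\RR$ be orthogonal to all the differences in the statement. We have to show that it is constant, so we may assume that $\sum_{P\in S}\varphi(P)=0$. For $w\in W^\circ(\FF_q)$, let $s(w)$ be the common sum of $\varphi$ over the split fibers of $\pi_w$. Write $\|\varphi\|$ for the norm of $\varphi|_S$, and put $T=\sum_{\mathcal Z}s(w)^2$. Substituting $s(w)=\sum_i\varphi(P_i)$ in both factors and using symmetry, we get
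\[
T=\gamma\sum_{\mathcal Z}\varphi(P_1)^2+\gamma(\gamma-1)\sum_{\mathcal Z}\varphi(P_1)\varphi(P_2)
=\gamma q^m\bigl(1+O(q^{-1/4})\bigr)\|\varphi\|^2.
\]
Substituting in only one factor, and using $\|s\|^2=O(T/q)$, we get
\[
T=\gamma\sum_{\mathcal Z}s(w)\varphi(P_1)=O(q^{m/2+1/4})\|s\|\,\|\varphi\|=O(q^{m/2-1/4})\sqrt T\,\|\varphi\|.
\]
For large $q$ the two estimates force $\varphi|_S=0$. Then $s=0$ as well.

\medskip
\noindent\textsc{3rd step.} Let $P$ be a rational point outside $S$. The variety $Z_P$ is irreducible of dimension $m$. By Remark \ref{nonconstant} and \eqref{LW}, it has a rational point with $w\in W^\circ$ and $P_2,\dots,P_\gamma\in S$. Hence $\varphi(P)=s(w)=0$.
\end{proof}

\section{Well-roundedness for plane curves}

Let $C\subset\PP^2$ be smooth of degree $d\geq4$, and let $W$ be the set of its points outside a fixed line. For $O\in W$, let $\pi_O$ be the projection from $O$ onto that line. This is a family of pencils of degree $d-1$. The monodromy of such projections has been studied in \cite{MY,PS}; we include a proof of the statement that we need.

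\begin{prop}\label{planeuniform}
For a general complex plane curve, this family is uniform.
\end{prop}

\begin{proof}
The curve has finitely many bitangents and flex lines, and finitely many tangent lines pass through a given point. This gives the first two conditions of mobility. The third holds because $\pi_O^*\mathcal O(1)=\mathcal O_C(1)(-O)$.

A general point of any component of $Z_P$ amounts to a line through $P$ with an ordering of its other $d-1$ points on $C$. So we must show that the projection from any $P\in C$ has monodromy $\Sy_{d-1}$. We claim that it has at most one fiber with fewer than $d-2$ distinct points. Omitting the loop around that fiber, the monodromy group is then transitive and generated by transpositions, hence symmetric.

If the claim fails, there are two lines $\ell_1,\ell_2$ through $P$ and divisors $E_i$ on $\ell_i$, each of the form $3Q$ or $2Q+2Q'$, with $C\cdot\ell_i\geq P+E_i$. These data depend on $4+(\deg E_1-2)+(\deg E_2-2)$ parameters. Forms of degree $d$ restrict surjectively to $\ell_1\cup\ell_2$, and $\deg E_i\leq d-1$. So each choice of the data imposes $1+\deg E_1+\deg E_2$ independent conditions. This exceeds the number of parameters, and the claim follows.
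\end{proof}

A smooth complex plane curve has gonality $d-1$, by a theorem of M.~Noether. Thus Lemma \ref{minimal} and Proposition \ref{spanning}, applied to the space of smooth plane curves, give the following result.

\begin{thm}\label{plane}
Let $d\geq4$. In all but finitely many characteristics, the proportion of smooth plane curves of degree $d$ over $\FF_q$ whose lattice is well-rounded is $1-O_d(1/q)$.
\end{thm}

\section{Well-roundedness for general curves}

Throughout this section and the Appendix, $C$ is a complex curve of genus $g\geq3$ whose moduli point lies on no proper subvariety of $M_g$ defined over $\overline\QQ$. We put
\[
\gamma=\lfloor g/2\rfloor+2,\qquad\rho=2\gamma-g-2.
\]
Thus $\rho=1$ for odd $g$, and $\rho=2$ for even $g$. The theorems of Griffiths--Harris, Gieseker and Fulton--Lazarsfeld \cite[Chapter V]{ACGH} give the following.
\begin{itemize}
\item The gonality of $C$ is $\gamma$ for odd $g$, and $\gamma-1$ for even $g$.
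\item The scheme $Y=W^1_\gamma(C)$ is smooth, projective and irreducible of dimension $\rho$. Every $L\in Y$ has $h^0(L)=2$, and a general one has no base points.
\item If $g=2k$, then $W^1_{k+1}(C)$ consists of $N=\frac1{k+1}\binom{2k}k$ reduced points $A$. Each of them has no base points and satisfies $H^1(A^2)=0$.
\end{itemize}

\begin{rem}\label{branch}
A cover of $\PP^1$ with $r\geq3$ branch values can be defined over a field of transcendence degree at most $r-3$. Hence every nonconstant map $C\to\PP^1$ has at least $3g$ branch values, and the map given by a general $L\in Y$ has at least $3g+\rho$. By the Riemann--Hurwitz formula, the latter map is simply branched. So are the maps given by the bundles $A$.
\end{rem}

Let $W$ be the variety of simply branched maps $C\to\PP^1$ of degree $\gamma$. It is a $\mathrm{PGL}_2$-bundle over a dense open subset of $Y$. Our goal is to prove that this family is uniform.

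\subsection{Ramified fibers through a point}
Fix an arbitrary point $P\in C$.

\begin{df}[Defect $\delta$, line bundle $E$]
Let $\pi:C\to\PP^1$ have degree $\gamma$, with $\pi(P)=0$. Put $F=\pi^*(0)$ and $G=F_\red-P$. The \emph{defect} of the fiber $F$ is $\delta=\deg F-\deg F_\red$. Write the ramification divisor of $\pi$ as $R=R^0+F-F_\red$, and define
\[
E=\pi^*T_{\PP^1}(G-F)\simeq T_C(R^0-P).
\]
The isomorphism is induced by $d\pi$. By Riemann--Roch, $\chi(E)=\rho+2-\delta$.
\end{df}

\begin{lem}\label{omega}
There is a section $\omega\in H^0(2K_C+P)$, possibly zero and depending only on $P$, such that $H^0(2K_C+P-R^0)\subset\CC\omega$ for every $\pi$ as above. In particular $h^1(E)\leq1$, and if $h^1(E)=1$, then $\omega\neq0$ and $\omega$ vanishes on $R^0$.
\end{lem}

\begin{proof}
Let $\partial$ be a derivation of the field $\CC$. On an affine cover of $C$, lift it to derivations $\partial_\alpha$ of $\mathcal O_C$ that preserve the ideal of $P$. The cocycle $\partial_\alpha-\partial_\beta$ defines the Kodaira--Spencer class of $\partial$ in $H^1(T_C(-P))$. These classes form a subspace $\Theta$. As the moduli of $C$ have transcendence degree $3g-3$, the subspace $\Theta$ surjects onto $H^1(T_C)$. So it has codimension at most one. Let $\omega$ span its annihilator under Serre duality.

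As $\PP^1$ is defined over $\QQ$, each $\partial_\alpha\pi$ is a local section of $\pi^*T_{\PP^1}$. By the Leibniz rule it vanishes on $F-G$, so it is a local section of $E$. Moreover $\partial_\alpha\pi-\partial_\beta\pi=d\pi(\partial_\alpha-\partial_\beta)$. Hence $\Theta$ is killed by the surjection $H^1(T_C(-P))\to H^1(E)$. The lemma is the dual statement.
\end{proof}

\begin{lem}\label{moving}
Let $T$ be an irreducible subvariety of the space of maps of degree $\gamma$ with $\pi(P)=0$. Assume that $\pi^*\mathcal O(1)$ is not constant on $T$, and that a general member has defect $\delta\geq1$. Then $H^1(E)=0$ for a general member, and $\dim T\leq\rho+2-\delta$.
\end{lem}

\begin{proof}
After shrinking $T$, we may assume that it is smooth and that locally on it $F=m_0P+\sum_{i\geq1}m_iQ_i$, with distinct points and constant multiplicities. Suppose that $H^1(E)\neq0$ for all members. By Lemma \ref{omega}, the divisor $R^0$ takes finitely many values, so it is constant. The Riemann--Hurwitz formula gives $F+F_\red\sim R^0-K_C$. Hence the class of $\sum_{i\geq1}(m_i+1)Q_i$ is constant.

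Now $\deg G\leq\gamma-2$ is less than the gonality, so $h^0(G)=1$. Thus the differential of the Abel--Jacobi map is injective at $G=\sum Q_i$. It follows that all the $Q_i$ are constant. So is $\pi^*\mathcal O(1)$, a contradiction.

Therefore $H^1(E)=0$ for a general member. The tangent vectors to $T$ are sections of $E$, and $h^0(E)=\rho+2-\delta$.
\end{proof}

\begin{cor}\label{mobile}
The family $W$ is mobile.
\end{cor}

\begin{proof}
Only the second condition needs proof. The maps in $W$ with $\pi(P)=0$ form an irreducible variety of dimension $\rho+2$. By Lemma \ref{moving}, its general member has defect zero.
\end{proof}

\begin{df}[Divisor $\Delta_P$]
Let $Y_P\subset Y$ be the set of those $L$ for which $P$ is not a base point. Its complement is finite. For $L\in Y_P$, write $P+F'$ for the member of $|L|$ through $P$. We define $\Delta_P$ as the pullback of the discriminant divisor under the morphism $Y_P\to C^{(\gamma-1)}$, $L\mapsto F'$.
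\end{df}

By Corollary \ref{mobile}, $\Delta_P$ is indeed a divisor. The orderings of $F'$ form an \'etale $\Sy_{\gamma-1}$-cover of $Y_P\setminus\Delta_P$, which we call the \emph{ordering cover}. As $W\to Y$ is smooth and its nonempty fibers are irreducible, $Z_P$ is irreducible if and only if the ordering cover is connected.

\begin{lem}\label{simple}
Suppose that $L=\pi^*\mathcal O(1)$ lies on $\Delta_P$, with $\delta=1$ and $H^1(E)=0$. Then $\Delta_P$ is smooth at $L$.
\end{lem}

\begin{proof}
The only multiple point of $F$ is a double point $Q\neq P$, and $E=\pi^*T_{\PP^1}(-P-Q)$. As $H^1(E)=0$, there is a section $\phi$ of $\pi^*T_{\PP^1}$ with $\phi(P)=0$ and $\phi(Q)\neq0$. Along the first order deformation $\pi+\varepsilon\phi$, the divisor $F'$ has local equation $z^2+\varepsilon\phi(z)$ at $Q$. Its discriminant has nonzero derivative.
\end{proof}

\subsection{Even genus}

\begin{prop}\label{even}
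If $g$ is even, the family $W$ is uniform.
\end{prop}

\begin{proof}
\textsc{1st step.} We show that every component $T$ of the curve $\Delta_P$ has multiplicity one. Suppose first that a general $L\in T$ has no base points. The corresponding maps with $\pi(P)=0$ form a variety of dimension three. Lemma \ref{moving} gives $\delta=1$ and $H^1(E)=0$, so Lemma \ref{simple} applies.

Otherwise a general point of $T$ is $L=A(Q)$, where $A\in W^1_{\gamma-1}(C)$ is fixed and $Q\in C$ is general. By Remark \ref{branch}, the member $F_A$ of $|A|$ through $P$ has a single multiple point, which is a double point $Q_1\neq P$. As $h^0(A^2)=3$, all the sections of $A^2$ are pulled back from $\PP^1$. Hence $A^2(-P-Q_1)$ has $h^0=2$ and $h^1=1$. Since $Q$ is general, $H^1(A^2(Q-P-Q_1))=0$. So there is a section $\phi$ of $A^2(Q)$ with $\phi(P)=0$ and $\phi(Q_1)\neq0$.

Put $F=F_A+Q$. Let $s\in H^0(A)$ have no zeros on $F_A$, and let $u$ be the canonical section of $\mathcal O(Q)$. A first order deformation $v\in H^0(L|_F)$ of $F$ keeps two independent sections if $v\,su\in H^0(L^2|_F)$ has zero coboundary in $H^1(L)$ \cite[IV.1]{ACGH}. Take $v=\phi/s$ on $F_A$ and $v=0$ at $Q$. Then $v\,su$ is the restriction of the global section $\phi u$, so the condition holds. This deformation fixes $P$, and the discriminant at $Q_1$ has nonzero derivative along it. Hence $\Delta_P$ is smooth at $L$.

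\medskip
\noindent\textsc{2nd step.} Let $\Gamma$ be a general hyperplane section of the surface $Y$. It is a smooth irreducible complete curve contained in $Y_P$, and by the first step it meets $\Delta_P$ in a reduced divisor. The same holds for all $P'$ in a small disc around $P$. So the curves $\Gamma\setminus\Delta_{P'}$ form a topologically trivial family over this disc, and their ordering covers are either all connected or all disconnected.

The part of $W$ lying over $\Gamma$ is again a mobile family. Indeed, as a point varies on $C$, the loci in $Y$ where the member through it is not reduced form a one-parameter family of proper closed subsets, and a general $\Gamma$ lies in none of them. By Proposition \ref{irreducible}, the ordering cover over $\Gamma\setminus\Delta_{P'}$ is connected for general $P'$. Hence the one over $\Gamma\setminus\Delta_P$ is connected, and so is the one over $Y_P\setminus\Delta_P$.
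\end{proof}

\subsection{Odd genus}
Now $Y=Y_P$ is a curve, and multiple points of $\Delta_P$ cannot be avoided by taking a hyperplane section. We bound them instead.

\begin{lem}\label{multiplicity}
If $g\geq5$ is odd, then $\Delta_P$ has at most one multiple point, and its multiplicity is at most $2g-2$.
\end{lem}

This lemma is proved in the Appendix.

\begin{prop}\label{odd}
If $g$ is odd, the family $W$ is uniform.
\end{prop}

\begin{proof}
For $g=3$, the pencils are the projections of a plane quartic from its points, and Proposition \ref{planeuniform} applies. So let $g=2k+1\geq5$ and $\gamma=k+2$.

The members of all the pencils form a ruled surface $C^1_\gamma\subset C^{(\gamma)}$ over $Y$. Those through $P$ form a section $\sigma$. In the usual notation \cite[VII.5, VIII.3]{ACGH}, the surface has class $\theta^k/k!-x\theta^{k-1}/(k-1)!$, the section is cut out by $x$, and $x^{\gamma-j}\theta^j=g!/(g-j)!$. Hence
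\[
e:=\sigma^2=\binom gk-\binom g{k-1},
\]
which is the $(k+1)$-st Catalan number. Sending $(L,Q)$ to the member of $|L|$ through $Q$ defines a finite map $Y\times C\to C^1_\gamma$ of degree $\gamma$. The pullback of $\sigma$ is the family of divisors $P+F'$.

Suppose that the monodromy group $\mathcal G$ of the ordering cover is not $\Sy_{\gamma-1}$. The transpositions in $\mathcal G$ generate a normal subgroup $\mathcal G_0$, which has at least two orbits. Let $d_i$ be their sizes. Let $\hat Y\to Y$ be the Galois cover of smooth complete curves with group $\mathcal G/\mathcal G_0$, and let $b$ be its degree. On $\hat Y\times C$, the pullback of $\sigma$ is
\[
H=Y_0+\sum_iD_i,
\]
where $Y_0=\hat Y\times\{P\}$ and $D_i$ has degree $d_i$ over $\hat Y$.

At a simple point of $\Delta_P$, the local monodromy is the transposition of the two sheets that meet. So distinct $D_i$ meet only over multiple points of $\Delta_P$. The discriminant of a product is divisible by the squares of the resultants of its factors. Therefore Lemma \ref{multiplicity} gives
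\begin{equation}\label{upper}
\sum_{i\neq j}D_i\cdot D_j\leq b(2g-2),
\end{equation}
where the sum is over ordered pairs.

On the other hand, $H^2=\gamma be$, $H\cdot D_i=d_ibe$ and $\sum_iY_0\cdot D_i=H\cdot Y_0=be$. The Hodge index theorem gives $D_i^2\leq d_i^2be/\gamma$. As $\sum d_i=\gamma-1$ and $\sum d_i^2\leq(\gamma-2)^2+1$, we obtain
\[
\sum_{i\neq j}D_i\cdot D_j=\sum_i\bigl(H\cdot D_i-Y_0\cdot D_i-D_i^2\bigr)\geq be\,\frac{2\gamma-5}{\gamma}.
\]
If $k\geq3$, this is at least $be$, and $e>4k=2g-2$. This contradicts \eqref{upper}.

If $k=2$, then $\sum d_i=3$, so we may assume that $d_1=1$. Then $D_1$ is the graph of a map $\hat Y\to C$ of degree $a=Y_0\cdot D_1\geq0$, and $D_1^2=-8a$. Hence $D_1$ meets the sum of the other $D_j$ in $5b+7a$ points. The left side of \eqref{upper} is at least $10b$ and the right side is $8b$, again a contradiction.
\end{proof}

\section{Conclusion}

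We can now answer Question \ref{question}.

\begin{thm}\label{main}
Let $g\geq3$. There are a dense open subscheme $U$ of the moduli space $M_g$ over $\ZZ$ and an integer $q_0$ such that, for every curve $C$ over $\FF_q$ with $q\geq q_0$ and moduli point in $U$,
\[
\Lambda(C)\text{ is well-rounded}\quad\Longleftrightarrow\quad\gon(C)>g/2+1.
\]
In all but finitely many characteristics, the proportion of isomorphism classes of curves of genus $g$ over $\FF_q$ with a well-rounded lattice is $c_g+O_g(q^{-1/2})$, where
\[
c_{2k+1}=1,\qquad c_{2k}=\sum_{i=0}^N\frac{(-1)^i}{i!},\qquad N=\frac1{k+1}\binom{2k}k.
\]
\end{thm}

\begin{proof}
Let $B\subset M_g$ be the locus of curves without automorphisms, which carries a universal curve. By Propositions \ref{even} and \ref{odd}, we may apply Proposition \ref{spanning} to the simply branched maps of degree $\gamma=\lfloor g/2\rfloor+2$. If $\gon(C)>g/2+1$, then $\gon(C)\geq\gamma$. By Lemma \ref{minimal}, the spanning vectors that we obtain are minimal. So $\Lambda(C)$ is well-rounded.

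We shrink $U$ so that its curves have no map to $\PP^1$ of degree less than $g/2+1$. For $g=2k$, we shrink it further so that the schemes $W^1_{k+1}(C)$ form a finite \'etale cover of degree $N$, and so that the variety of ordered reduced fibers of each of these pencils is irreducible. The last condition holds on the generic fiber by Remark \ref{branch}.

Suppose now that $\gon(C)\leq g/2+1$. Then $g=2k$ and $\gon(C)=k+1$. By \eqref{LW}, each rational pencil of this degree has $q/(k+1)!+O(q^{1/2})$ split fibers. By Lemma \ref{minimal}, the minimal vectors are the differences of two split fibers of one such pencil. As $N/(k+1)!\leq1/3$ for $k\geq2$, they span at most $q/3+O(q^{1/2})$ dimensions. The rank of $\Lambda(C)$ is $q+O(q^{1/2})$, so it is not well-rounded.

In all but finitely many characteristics, the curves outside $U$ form a proportion $O(1/q)$. This settles the case of odd genus. For $g=2k$, note that a rational divisor class over a finite field comes from a line bundle. So we have to count the curves for which Frobenius fixes none of the $N$ pencils. Eisenbud and Harris \cite{EH} proved that, over $\CC$, the monodromy group of these pencils is $\Sy_N$. Thus the variety of their orderings is irreducible in characteristic zero, and hence in almost all characteristics. By \eqref{LW}, applied to the twists of this variety, Frobenius is equidistributed in $\Sy_N$ up to an error $O(q^{-1/2})$. The proportion of permutations without fixed points is $c_{2k}$.
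\end{proof}

For a curve as in the theorem, the minimal vectors are therefore found as follows:
\begin{enumerate}
\item if $g$ is odd, they have squared length $g+3$, come from a curve of pencils, and span;
\item if $g$ is even and no pencil of degree $g/2+1$ is rational, they have squared length $g+4$, come from a surface of pencils, and span;
\item if $g$ is even and some pencil of degree $g/2+1$ is rational, they have squared length $g+2$, and asymptotically they span at most a third of the dimensions.
\end{enumerate}
For example, a general curve of genus $4$ has a well-rounded lattice if and only if Frobenius exchanges the two rulings of the quadric containing its canonical model.

The theorem has three limitations. It does not cover the finitely many characteristics excluded when passing from $\CC$ to finite fields, it says nothing about the special curves outside $U$, and it concerns the real span of the minimal vectors. We do not know whether, in cases (1) and (2), they generate $\Lambda(C)$ as a group.

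\section{Appendix}

\begin{proof}[Proof of Lemma \ref{multiplicity}]
Here $2\gamma=g+3$ and $\deg R=3g+1$. By Remark \ref{branch}, a map of degree $\gamma$ has at most one fiber of defect two, and none of larger defect. Let $L$ be a multiple point of $\Delta_P$, given by a map $\pi$ with $\pi(P)=0$.

We have $H^1(E)\neq0$. For $\delta=1$ this follows from Lemma \ref{simple}. For $\delta=2$ we have $\chi(E)=1$, while the vector fields on $\PP^1$ vanishing at $0$ give two sections of $E$. By Lemma \ref{omega}, the section $\omega$ is nonzero and vanishes on $R^0$. It has $4g-3$ zeros, and $\deg R^0\geq3g-1$.

\medskip
\noindent\textsc{1st step: uniqueness.} We use the normal sheaf argument of Arbarello and Cornalba \cite{AC}. Let $\pi'$ correspond to a second multiple point. The greatest common divisor $R_c$ of the two ramification divisors has degree at least $2(3g-1)-(4g-3)=2g+1$. The line bundle
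\[
\mathcal N=(\pi^*T_{\PP^1}\oplus\pi'^*T_{\PP^1})/T_C(R_c)
\]
has degree $4\gamma+2g-2-\deg R_c\leq2g+3$, so $h^0(\mathcal N)\leq g+4$.

The curve $C$ has no map of degree at least two onto a curve of positive genus, and $\gamma$ is its gonality. As the two pencils are distinct, $(\pi,\pi')$ is birational onto its image. Let $f=0$ be the equation of the image, with one coefficient equal to $1$.

For a derivation $\partial$ of $\CC$, the pairs $(\partial_\alpha\pi,\partial_\alpha\pi')$ glue to a section of $\mathcal N$, which depends linearly on $\partial$. If this section is zero, then $\partial$ extends to a derivation of $\CC(C)$ that kills $\pi$ and $\pi'$. Applying it to $f(\pi,\pi')=0$, we see that $\partial$ kills the coefficients of $f$. Then $C$ is defined over $\ker\partial$, and the class of $\partial$ in $H^1(T_C)$ is zero. Hence $3g-3\leq h^0(\mathcal N)\leq g+4$, which is false for $g\geq5$.

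\medskip
For the remaining steps, let $t$ be a local parameter of $Y$ at $L$, and let $\pi_t$ be a corresponding family of maps with $\pi_t(P)=0$. The derivative $\dot\pi$ at $t=0$ does not come from a vector field on $\PP^1$, because the line bundle moves to first order. As $\delta\leq2$, the multiple points of $F'$ are one triple point, one double point, or two double points.

\medskip
\noindent\textsc{2nd step: a triple point.} If $F'\geq3Q$, then $Q\neq P$ and $E=\pi^*T_{\PP^1}(-P-2Q)$. We have $\chi(E)=1$ and $h^1(E)=1$, so all the sections of $E$ come from vector fields. Hence $\dot\pi$ does not vanish doubly at $Q$. If $z^3+a(t)z+b(t)$ is the local equation of $F'$, this means that $a'(0)$ and $b'(0)$ are not both zero. So the discriminant $4a^3+27b^2$ has order at most $3$.

\medskip
\noindent\textsc{3rd step: a double point.} Near a double point, $F'$ has equation $(z-r(t))^2-h(t)$. This point contributes the order $\ell$ of $h$ to the multiplicity, and we may assume that $\ell\geq2$. Let $Q$ denote the section $z=r(t)$. Then $\pi_t^*(0)\geq P+2Q$ modulo $t^\ell$. Put $A=\CC[t]/(t^{\ell-1})$, and consider on $C\times\Spec A$ the line bundle
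\[
\mathcal M=\pi_t^*T_{\PP^1}(-P-Q)\simeq T_C(R-Q-P),
\]
where $R$ is now the relative ramification divisor. Let the derivations $\partial_\alpha$ of Lemma \ref{omega} act trivially on $t$. The $\partial_\alpha\pi_t$ are then local sections of $\mathcal M$. As in that lemma, $H^1(\mathcal M)$ is a quotient of
\[
\bigl(H^1(T_C(-P))/\Theta\bigr)\otimes A\simeq A.
\]

The bundle $\mathcal M$ has Euler characteristic $2$. It has three sections that are independent modulo $t$, namely $\partial\pi_t/\partial t$ and the two vector fields vanishing at $0$. So its cohomology is computed by a map $A^3\to A$ whose kernel contains a basis. This map is zero, and $H^1(\mathcal M)\simeq A$. Therefore the functional $\omega$ factors through $H^1(\mathcal M)$. By duality, $\omega$ vanishes on the relative divisor $R-Q$ over $A$.

Let $M$ be the largest multiplicity of a zero of $\omega$, and suppose that $\ell-1>M$. Locally, $R-Q$ is given by a monic polynomial in $z$ that divides $z^M$ modulo $t^{\ell-1}$. Its roots, as Puiseux series in $t$, have valuation at least $(\ell-1)/M>1$. Hence $R-Q$ is constant modulo $t^2$.

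Write $F=P+2Q+F''$. As $R\sim K_C+2F$, the class of $3Q+2F''$ is constant to first order. At $t=0$ the point $Q$ does not lie in $F''$, and $Q+F''$ has degree $\gamma-2$. So the differential of the Abel--Jacobi map is injective at $Q+F''$, and both $Q$ and $F''$ are constant to first order. Then so is the line bundle, a contradiction. We conclude that $\ell\leq M+1$.

Finally, $\omega$ has only $g-3$ zeros besides $R-Q$, which has degree $3g$. The multiplicities of $R$ are at most two, so $M\leq g-1$ and $\ell\leq g$. If $F'$ has two double points, then $R$ is reduced, so $M\leq g-2$ and each of them contributes at most $g-1$. In all cases the multiplicity is at most $2g-2$.
\end{proof}

\end{document}
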